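\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathfrak h}
\newcommand{\RRR}{\mathfrak R}
\newcommand{\LLL}{\mathcal L}
\newcommand{\NNN}{\mathcal N}
\newcommand{\MMM}{\mathcal M}
\newcommand{\CCC}{\mathcal C}
\newcommand{\DDD}{\mathcal D}
\newcommand{\FFF}{\mathcal F}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\RE}{Re}
\newcommand{\SPP}[2]{\langle\!\langle #1\,|\,#2\rangle\!\rangle}
\newcommand{\dyad}[2]{|#1\rangle\langle #2|}
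\newcommand{\DYAD}[2]{|#1\rangle\!\rangle\langle\!\langle #2|}

\begin{document}

\title{The entropic gradient structure of Lindblad equations\\
without a normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The density matrix $\rho$ of a finite quantum system in contact with a
heat bath is commonly modeled by a Lindblad equation
\[
  \dot\rho=\ii[\rho,H]+\LLL\rho ,
\]
whose dissipative part $\LLL$ satisfies the \emph{detailed balance
condition} (DBC) of \cite{Alic76,KFGV77} with respect to the thermal
state $\sigma=\ee^{-\beta H}/\Tr\ee^{-\beta H}$. The relative entropy
\[
  \FFF(\rho)=\Tr\big(\rho\,(\log\rho-\log\sigma)\big)
\]
does not increase along solutions \cite{Spoh78}. Mittnenzweig and Mielke
\cite{MitMie17}, and independently Carlen and Maas \cite{CarMaa17},
proved that $\LLL$ even generates a gradient flow of $\FFF$: there is an
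\emph{Onsager operator} $\bbK(\rho)=\bbK(\rho)^*\ge0$ with
\begin{equation}\label{eq:I.GS}
  \LLL\rho=-\bbK(\rho)\,(\log\rho-\log\sigma).
\end{equation}
The main theorem of \cite[Sec.\,3.3]{MitMie17} also gives $\bbK$
explicitly, both as a partial trace over a tensor product and as a sum
of elementary blocks.

Both proofs, as well as the later account in \cite[Sec.\,2]{CarMaa20},
rest on the structure theorem of \cite{Alic76,KFGV77}. It provides jump
operators for $\LLL$ that are eigenvectors of $A\mapsto[A,H]$ and come
in adjoint pairs with matching rates. A chain rule is then applied to
each pair, or to all of them at once on a larger Hilbert space. Brooks
and Maas \cite{BroMaa24} take a different route for ergodic semigroups,
under a weaker symmetry assumption. They construct a metric from local
power series and a partition of unity, which does not yield the
explicit operators.

Here we prove the full theorem without the structure theorem, by
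applying the chain rule to $\LLL$ itself. Set
$\LLL_sA=\sigma^{-s}\LLL(\sigma^sA)$. The curve
$s\mapsto\rho^s\LLL_s(\rho^{1-s})$ joins $\LLL\rho$ to $0$, and
integrating its derivative gives \eqref{eq:I.GS} with
\begin{equation}\label{eq:I.K}
  \bbK(\rho)\xi=\RE\int_0^1\rho^s\Big(\xi\,\LLL_s(\rho^{1-s})
     -\LLL_s(\xi\rho^{1-s})\Big)\dd s ,
  \qquad \RE A:=\tfrac12(A+A^*).
\end{equation}
Inserting an \emph{arbitrary} Lindblad representation of $\LLL$ turns
the quadratic form of $\bbK(\rho)$ into a sum of squares. These two
computations, Propositions \ref{pr:Chain} and \ref{pr:Onsager}, and the
short Lemma \ref{le:Tilt} are the whole existence proof. The explicit
operators of \cite{MitMie17} are obtained in Theorem \ref{th:Main} by
inserting particular representations.

Since \eqref{eq:I.K} involves only $\LLL$ and $\sigma$, we also see that
all these operators coincide. Carlen and Maas ask in
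\cite[Sec.\,1]{CarMaa20} whether the metric depends on the way the
generator is put into divergence form. For the commutator forms treated
here it does not. A related uniqueness theorem for the derivation
associated with $\LLL$ is proved in \cite{Wirt22}.

We have not found formula \eqref{eq:I.K} in the literature, but its
ingredients are known. That $\LLL$ commutes with
$A\mapsto\sigma A\sigma^{-1}$ was observed by Alicki \cite{Alic76}, and
tilted generators such as $\LLL_s$, with their symmetry
$s\leftrightarrow1-s$, are used for entropic fluctuations in
\cite{JaPiWe14}. Differentiation in $s$ is the usual proof of Kubo's
identity (see \cite{Wilc67}) and of its weighted version in
\cite{MitMie17}. Recovering products of commutators from the generator
is the idea behind Lindblad's dissipation function \cite{Lind76} and the
derivations of \cite{CipSau03}. Everything we use is proved below.

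Section \ref{s:Compl} contains complements on which Theorem
\ref{th:Main} does not depend. In particular, it shows that both
explicit forms are available for every $\LLL$ with DBC. As in
\cite{MitMie17}, all Hilbert spaces are finite-dimensional and no
ergodicity is assumed.

\section{Lindblad operators with detailed balance}

\subsection{Notation and setting}

Let $\HH$ be a finite-dimensional complex Hilbert space. We write
$L(\HH)$ for the linear operators on $\HH$, with scalar product
$\SPP AB=\Tr(A^*B)$, and $\Herm(\HH)$ for the Hermitian ones. The set of
density matrices is $\RRR$. We fix $H\in\Herm(\HH)$ and $\beta>0$ and
define $\sigma$ as above (it is called $\hat\rho_\beta$ in
\cite{MitMie17}). An Onsager operator is a family of symmetric, positive
semidefinite linear maps $\bbK(\rho):\Herm(\HH)\to\Herm(\HH)$,
$\rho\in\RRR$.

The map $\Delta A=\sigma A\sigma^{-1}$ is self-adjoint and positive
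definite on $L(\HH)$. Its powers $\Delta^zA=\sigma^zA\sigma^{-z}$,
$z\in\mathbb C$, are therefore polynomials in $\Delta$. As
$\Delta=\exp(\beta[\,\cdot\,,H])$, we have for $\omega\in\mathbb R$
\begin{equation}\label{eq:Eigen}
  [Q,H]=\omega Q\quad\Longleftrightarrow\quad
  \Delta Q=\ee^{\beta\omega}Q .
\end{equation}

A \emph{Lindblad operator} is a map on $L(\HH)$ of the form
\begin{equation}\label{eq:Lind}
  \LLL A=2\sum_jV_jAV_j^*+GA+AG^*\qquad\text{with }\Tr\LLL A=0
  \text{ for all }A,
\end{equation}
where $G$ and the finitely many \emph{jump operators} $V_j$ belong to
$L(\HH)$. This includes all sums $\sum_j\NNN_{V_j}$, where
\[
  \NNN_VA:=[VA,V^*]+[V,AV^*]=2VAV^*-V^*VA-AV^*V .
\]
The Lindblad operators of \cite{MitMie17} become such sums when their
coefficient matrix is diagonalized. The DBC requires $\LLL\sigma=0$ and
the symmetry of $\LLL^*$ for the scalar product $\SPP A{B\sigma}$, that
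is,
\begin{equation}\label{eq:DBC}
  \LLL\sigma=0\qquad\text{and}\qquad
  \LLL(A\sigma)=\LLL^*(A)\,\sigma\quad\text{for all }A\in L(\HH).
\end{equation}

\subsection{The tilted generators $\LLL_s$}

For $s\in[0,1]$ and $A,B\in L(\HH)$ we set
\[
  \LLL_sA:=\sigma^{-s}\LLL(\sigma^sA)\qquad\text{and}\qquad
  B(s):=\Delta^{-s/2}B=\sigma^{-s/2}B\sigma^{s/2}.
\]
The symmetry in \eqref{eq:DBC} is used only through the next lemma.

\begin{lemma}[Tilting]\label{le:Tilt}
If $\LLL$ satisfies \eqref{eq:Lind} and \eqref{eq:DBC}, then
$\LLL_s^*=\LLL_{1-s}$ and
\begin{equation}\label{eq:Ls}
  \LLL_sA=2\sum_jV_j(s)AV_j(s)^*+G(s)A+AG(s)^* .
\end{equation}
\end{lemma}

\begin{proof}
Both $\LLL$ and $\LLL^*$ commute with $A\mapsto A^*$, so \eqref{eq:DBC}
also gives $\LLL(\sigma A)=\sigma\LLL^*(A)$. Hence
\begin{align*}
  \LLL_s^*A&=\sigma^s\LLL^*(\sigma^{-s}A)
     =\sigma^{s-1}\LLL(\sigma^{1-s}A)=\LLL_{1-s}A,\\
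  \LLL(\sigma A\sigma^{-1})&=\sigma\LLL^*(A\sigma^{-1})
     =\sigma\LLL(A)\sigma^{-1}.
\end{align*}
Thus $\LLL$ commutes with $\Delta$, and so with $\Delta^{s/2}$. Writing
$\sigma^sA=\Delta^{s/2}(\sigma^{s/2}A\sigma^{s/2})$ we find
$\LLL_sA=\sigma^{-s/2}\LLL(\sigma^{s/2}A\sigma^{s/2})\sigma^{-s/2}$,
which is \eqref{eq:Ls}.
\end{proof}

\subsection{Building blocks and tensor products}\label{su:Forms}

To state the explicit part of the theorem we recall the two ways of
writing $\LLL$ used in \cite{MitMie17}. The first is as a sum of
\emph{building blocks}
\[
  \MMM^\beta_Q:=\ee^{\beta\omega/2}\NNN_Q+\ee^{-\beta\omega/2}\NNN_{Q^*},
  \qquad\text{where }[Q,H]=\omega Q .
\]

The second uses another Hilbert space $\HH_2$. We call a pair of
$\bbQ\in\Herm(\HH\otimes\HH_2)$ and $0<\tau\in\Herm(\HH_2)$ a
\emph{tensor representation} of $\LLL$ if
\begin{equation}\label{eq:Tensor}
  \LLL A=-\Tr_{\HH_2}\big[\bbQ,[\bbQ,A\otimes\tau]\big]
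  \qquad\text{and}\qquad[\bbQ,\sigma\otimes\tau]=0 .
\end{equation}
Choose an orthonormal basis with $\tau e_k=\tau_ke_k$ and write
$\bbQ=\sum_{k,l}Q_{kl}\otimes\dyad{e_k}{e_l}$, so that
$Q_{kl}^*=Q_{lk}$. For any operator $Z$ with blocks $Z_{kl}$ we have
\begin{equation}\label{eq:PartTr}
  \Tr_{\HH_2}[\bbQ,Z]=\sum_{k,l}[Q_{kl}^*,Z_{kl}].
\end{equation}
Since $[\bbQ,A\otimes\tau]$ has the blocks
$\tau_lQ_{kl}A-\tau_kAQ_{kl}$, condition \eqref{eq:Tensor} is equivalent
to
\begin{equation}\label{eq:Blocks}
  \LLL=\sum_{k,l}\tau_l\,\NNN_{Q_{kl}}\qquad\text{and}\qquad
  \Delta Q_{kl}=\frac{\tau_l}{\tau_k}\,Q_{kl}\quad\text{for all }k,l.
\end{equation}
The weighted partial transpose $\widetilde\bbQ=\mathcal Y_\tau\bbQ$ is
the Hermitian operator with the blocks
$\widetilde Q_{kl}=(\tau_k\tau_l)^{1/2}Q_{lk}$. Replacing $(\bbQ,\tau)$
by $(\widetilde\bbQ,\tau^{-1})$ merely exchanges $k$ and $l$ in
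\eqref{eq:Blocks}. So $(\widetilde\bbQ,\tau^{-1})$ is again a tensor
representation of $\LLL$.

\section{The entropic gradient structure}

\subsection{A look at classical Markov chains}

The construction is suggested by the commutative case. Let $\dot p=Lp$
be a Markov chain with positive equilibrium $w$, and set $f_n=p_n/w_n$
and $\kappa_{nm}=L_{nm}w_m$. The function
$s\mapsto\sum_m\kappa_{nm}f_n^sf_m^{1-s}$ equals $(Lp)_n$ at $s=0$ and
vanishes at $s=1$. Integrating its derivative gives
\[
  -(Lp)_n=\sum_m\kappa_{nm}\Big(\int_0^1f_n^sf_m^{1-s}\dd s\Big)
  (\log f_n-\log f_m).
\]
For symmetric $\kappa$ this is the gradient structure of
\cite{Maas11,Miel11}. The function we differentiated is the $n$th
component of $p^sw^{-s}L(w^sp^{1-s})$. This expression does not refer to
individual transitions, and it makes sense for matrices.

\subsection{A chain rule for the generator}

For $\rho\in\RRR$ and $\xi\in\Herm(\HH)$ we define
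\begin{equation}\label{eq:Def}
  \bbA(\rho)\xi:=\int_0^1\rho^s\Big(\xi\,\LLL_s(\rho^{1-s})
     -\LLL_s(\xi\rho^{1-s})\Big)\dd s,\qquad
  \bbK(\rho)\xi:=\RE\big(\bbA(\rho)\xi\big).
\end{equation}

\begin{proposition}[Chain rule]\label{pr:Chain}
If $\LLL$ is linear with $\LLL\sigma=0$ and $\rho>0$, then
\[
  \bbA(\rho)(\log\rho-\log\sigma)=-\LLL\rho .
\]
\end{proposition}

\begin{proof}
With $\xi=\log\rho-\log\sigma$ we have
\[
  \frac{\mathrm d}{\mathrm ds}\,\rho^s\sigma^{-s}=\rho^s\xi\,\sigma^{-s}
  \qquad\text{and}\qquad
  \frac{\mathrm d}{\mathrm ds}\,\sigma^s\rho^{1-s}
     =-\sigma^s\xi\,\rho^{1-s}.
\]
So the integrand in \eqref{eq:Def} is the derivative of
$\rho^s\sigma^{-s}\LLL(\sigma^s\rho^{1-s})$, and the integral equals
$\rho\,\sigma^{-1}\LLL\sigma-\LLL\rho=-\LLL\rho$.
\end{proof}

\subsection{The Onsager operator}

We now expand the Hermitian part of $\bbA(\rho)\xi$. Nothing is assumed
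about the individual jump operators.

\begin{proposition}[Sum of squares]\label{pr:Onsager}
If $\LLL$ satisfies \eqref{eq:Lind} and \eqref{eq:DBC}, then
\begin{equation}\label{eq:K.V}
  \bbK(\rho)\xi=\sum_j\int_0^1
  \Big[V_j(s)^*,\ \rho^s\,[V_j(s),\xi]\,\rho^{1-s}\Big]\dd s ,
\end{equation}
and $\bbK$ is an Onsager operator.
\end{proposition}

\begin{proof}
By \eqref{eq:Ls}, $\LLL_s$ commutes with $A\mapsto A^*$. Taking the
adjoint in \eqref{eq:Def}, substituting $1-s$ for $s$, and using
$\LLL_{1-s}=\LLL_s^*$ we obtain
\[
  \big(\bbA(\rho)\xi\big)^*=\int_0^1
  \Big(\LLL_s^*(\rho^s)\,\xi-\LLL_s^*(\rho^s\xi)\Big)\rho^{1-s}\dd s .
\]
Abbreviate $X=\rho^s$ and $Y=\rho^{1-s}$. By \eqref{eq:Ls} and its
adjoint $\LLL_s^*A=2\sum_jV_j(s)^*AV_j(s)+G(s)^*A+AG(s)$, the integrands
of $\bbA(\rho)\xi$ and $(\bbA(\rho)\xi)^*$ are
\begin{align*}
  X\big(\xi\,\LLL_s(Y)-\LLL_s(\xi Y)\big)
   &=-2\sum_jX[V_j(s),\xi]Y\,V_j(s)^*-X[G(s),\xi]Y,\\
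  \big(\LLL_s^*(X)\,\xi-\LLL_s^*(X\xi)\big)Y
   &=+2\sum_jV_j(s)^*\,X[V_j(s),\xi]Y+X[G(s),\xi]Y .
\end{align*}
In their mean the terms with $G$ cancel, which proves \eqref{eq:K.V}.
Since $\SPP\eta{[V^*,Z]}=\SPP{[V,\eta]}Z$, it follows that
\begin{equation}\label{eq:Squares}
  \SPP\eta{\bbK(\rho)\xi}=\sum_j\int_0^1
  \SPP{\partial_{j,s}\eta}{\partial_{j,s}\xi}\dd s,
  \qquad\partial_{j,s}\xi:=\rho^{s/2}[V_j(s),\xi]\rho^{(1-s)/2}.
\end{equation}
Hence $\bbK(\rho)$ is symmetric and positive semidefinite.
\end{proof}

We can now collect the results. The explicit formulas involve the
Kubo--Mori operator and its weighted variant,
\[
  \CCC_\rho A=\int_0^1\rho^sA\rho^{1-s}\dd s,\qquad
  \DDD^\alpha_\rho A=\int_0^1\ee^{\alpha(s-1/2)}\rho^sA\rho^{1-s}\dd s .
\]
The main theorem of \cite{MitMie17} is the following statement with
$\HH_2=\HH$ and $\tau=\sigma$ in part (1).

\begin{theorem}[Gradient structure under detailed balance]\label{th:Main}
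Let $\LLL$ be a Lindblad operator satisfying the DBC with respect to
$\sigma$. Then \eqref{eq:Def} defines an Onsager operator $\bbK$, and
for all $\rho\in\RRR$ with $\rho>0$ we have
\[
  \LLL\rho=-\bbK(\rho)\,\mathrm D\FFF(\rho)
  =-\bbK(\rho)(\log\rho+\beta H).
\]
For all $\rho\in\RRR$ this same operator has the following forms.

\smallskip\noindent
\textup{(1)} If $(\bbQ,\tau)$ is a tensor representation of $\LLL$ and
$\widetilde\bbQ=\mathcal Y_\tau\bbQ$, then
\[
  \bbK(\rho)\xi
  =\Tr_{\HH_2}\big[\bbQ,\CCC_{\rho\otimes\tau}[\bbQ,\xi\otimes\one]\big]
  =\Tr_{\HH_2}\big[\widetilde\bbQ,
     \CCC_{\rho\otimes\tau^{-1}}[\widetilde\bbQ,\xi\otimes\one]\big].
\]
\textup{(2)} If $\LLL=\sum_m\MMM^\beta_{Q_m}$ with
$[Q_m,H]=\omega_mQ_m$, then
$\bbK(\rho)=\sum_m\mathcal K^\beta_{Q_m}(\rho)$, where
\[
  \mathcal K^\beta_{Q_m}(\rho)\xi
  =\big[Q_m^*,\DDD_\rho^{-\beta\omega_m}[Q_m,\xi]\big]
  +\big[Q_m,\DDD_\rho^{\beta\omega_m}[Q_m^*,\xi]\big].
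\]
\end{theorem}

\begin{proof}
By Proposition \ref{pr:Onsager}, $\bbK$ is an Onsager operator. As
$\LLL\rho$ is Hermitian, Proposition \ref{pr:Chain} gives
\eqref{eq:I.GS}. This is the first assertion, because $\bbK(\rho)\one=0$
and both $\mathrm D\FFF(\rho)$ and $\log\rho+\beta H$ differ from
$\log\rho-\log\sigma$ by multiples of $\one$.

(1) By \eqref{eq:Blocks} we may use the jump operators
$V_{kl}=\tau_l^{1/2}Q_{kl}$, for which
$V_{kl}(s)=(\tau_k^s\tau_l^{1-s})^{1/2}Q_{kl}$. Then \eqref{eq:K.V}
reads
\[
  \bbK(\rho)\xi=\sum_{k,l}\Big[Q_{kl}^*,
   \int_0^1(\tau_k\rho)^s\,[Q_{kl},\xi]\,(\tau_l\rho)^{1-s}\dd s\Big].
\]
The integral is the $(k,l)$ block of
$\CCC_{\rho\otimes\tau}[\bbQ,\xi\otimes\one]$, so \eqref{eq:PartTr}
gives the first formula. The second is the first one for the tensor
representation $(\widetilde\bbQ,\tau^{-1})$.

(2) The block $\MMM^\beta_Q$ has the jump operators
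$V_+=\ee^{\beta\omega/4}Q$ and $V_-=\ee^{-\beta\omega/4}Q^*$. By
\eqref{eq:Eigen} we have $V_+(s)=\ee^{-\beta\omega(s-1/2)/2}Q$ and
$V_-(s)=\ee^{\beta\omega(s-1/2)/2}Q^*$. Their contributions to
\eqref{eq:K.V} are the two terms of $\mathcal K^\beta_Q(\rho)\xi$.
\end{proof}

\section{Complements and an example}\label{s:Compl}

\subsection{Existence of the two representations}

Although the gradient structure did not require it, we verify that
parts (1) and (2) of Theorem \ref{th:Main} apply to every $\LLL$. This
is known from \cite{Alic76,KFGV77} and \cite[Sec.\,2]{MitMie17}. The
argument combines the uniqueness of the coefficient matrix
\cite{GoKoSu76} with the square-root construction of \cite{MitMie17}. It
is short when applied to the self-adjoint map $\LLL_{1/2}$.

\begin{proposition}[Representations]
Every Lindblad operator satisfying the DBC has a tensor representation
with $\HH_2=\HH$ and $\tau=\sigma$, and it is a sum of building blocks.
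\end{proposition}

\begin{proof}
Let $\sigma e_k=\sigma_ke_k$ for an orthonormal basis of $\HH$, and
$E_{kl}=\dyad{e_k}{e_l}$. The linear map $\Phi$ that sends $\DYAD VW$ to
$A\mapsto VAW^*$ is bijective, since it permutes the basis elements
$\DYAD{E_{ij}}{E_{kl}}$. Changing $G$, we may assume $\Tr V_j=0$ in
\eqref{eq:Lind}. Then the $W_j:=V_j(\frac12)$ are traceless, and with
$F:=G(\frac12)$ formula \eqref{eq:Ls} says
\[
  \LLL_{1/2}=\Phi\big(2\Gamma+\DYAD F\one+\DYAD\one F\big),
  \qquad\Gamma:=\sum_j\DYAD{W_j}{W_j}\ge0 .
\]
So $2\Gamma$ is the compression of $\Phi^{-1}(\LLL_{1/2})$ to the
traceless operators, and every traceless family representing
$\LLL_{1/2}$ in this way yields the same $\Gamma$.

By Lemma \ref{le:Tilt} and its proof,
$\LLL_{1/2}=\LLL_{1/2}^*=\Delta^{\ii t}\LLL_{1/2}\Delta^{-\ii t}$ for
$t\in\mathbb R$. Hence $(W_j^*)_j$ and $(\Delta^{\ii t}W_j)_j$ are such
families. This has two consequences. First, $\Gamma$ commutes with
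$A\mapsto A^*$ and with $\Delta$, and so does $\Gamma^{1/2}$, which is a
real polynomial in $\Gamma$. Thus the operators
$P_{kl}:=\Gamma^{1/2}E_{lk}$ satisfy
\[
  P_{kl}^*=P_{lk},\qquad
  \Delta P_{kl}=\frac{\sigma_l}{\sigma_k}P_{kl},\qquad
  \sum_{k,l}\DYAD{P_{kl}}{P_{kl}}=\Gamma .
\]
Second, $\Phi(\Gamma)$ is self-adjoint and commutes with $\Delta$, so
the same holds for the remainder $A\mapsto FA+AF^*$. Averaging this map
with its adjoint shows that it equals $A\mapsto BA+AB$ with $B=\RE F$,
and evaluating it at $A=\one$ gives $\Delta B=B$.

Set $Q_{kl}=(\sigma_k\sigma_l)^{-1/4}P_{kl}$, so that $Q_{kl}^*=Q_{lk}$
and $\Delta^{1/4}P_{kl}=\sigma_l^{1/2}Q_{kl}$. Undoing the tilt in
$\LLL_{1/2}A=2\sum_{k,l}P_{kl}AP_{kl}^*+BA+AB$ we find
\[
  \LLL A=2\sum_{k,l}\sigma_lQ_{kl}AQ_{kl}^*+BA+AB .
\]
Now $\Tr\LLL A=0$ forces $B=-\sum_{k,l}\sigma_lQ_{kl}^*Q_{kl}$, so
\eqref{eq:Blocks} holds with $\tau=\sigma$. Finally, \eqref{eq:Eigen}
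gives
$\MMM^\beta_{P_{kl}}=\sigma_l\NNN_{Q_{kl}}+\sigma_k\NNN_{Q_{lk}}$, whence
$\LLL=\sum_{k,l}\MMM^\beta_{P_{kl}/\sqrt2}$.
\end{proof}

\subsection{Regularity and the ergodic case}

By \eqref{eq:Def} and dominated convergence, $\bbK$ is continuous on all
of $\RRR$, and it is smooth where $\rho>0$. Suppose that
$\bbK(\rho_0)\xi=0$ for one $\rho_0>0$. By \eqref{eq:Squares}, $\xi$
commutes with all $V_j(s)$, so $\bbK(\rho)\xi=0$ for every $\rho$. Then
\[
  \SPP{\LLL^*\xi}\rho=-\SPP{\bbK(\rho)\xi}{\log\rho-\log\sigma}=0
  \qquad\text{for all }0<\rho\in\RRR,
\]
that is, $\LLL^*\xi=0$. In the ergodic case $\ker\LLL^*=\mathbb C\one$,
the operator $\bbK(\rho)$ with $\rho>0$ is therefore positive definite
on the traceless Hermitian matrices. Its inverse is a Riemannian metric,
as in the formulation of \cite{CarMaa17}.

\subsection{The role of the commutation relation}

In the main theorem of \cite{MitMie17} the relation
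$[\bbQ,\sigma\otimes\sigma]=0$ is not restated but is inherited from the
representation theorem used there. It cannot be dropped. Take
$\tau=\sigma$ and $\bbQ=W\otimes B$ with Hermitian $W$ and $B$ such that
$[W,H]=0$, $W\notin\mathbb R\one$, and $[B,\sigma]\ne0$. Set
$c(s)=\Tr(B\sigma^sB\sigma^{1-s})$. The first equation in
\eqref{eq:Tensor} gives $\LLL=c(0)\NNN_W$, which satisfies the DBC, while
the first expression in Theorem \ref{th:Main}(1) equals
\[
  \bbK'(\rho)\xi=\int_0^1c(s)\,\big[W,\rho^s[W,\xi]\rho^{1-s}\big]\dd s .
\]
By \eqref{eq:K.V}, $\bbK(\rho)\xi$ is the same integral with $c(0)$ in
place of $c(s)$. The weighted arithmetic--geometric mean inequality
gives $c(s)<c(0)$ for $0<s<1$. For $\rho>0$ with $[W,\rho]\ne0$ and
$\xi=\log\rho-\log\sigma$ we thus have
$\SPP\xi{\bbK'(\rho)\xi}<\SPP\xi{\bbK(\rho)\xi}$, and so
$\bbK'(\rho)\xi\ne-\LLL\rho$.

\end{document}
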